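\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{On the fourth power moment of Hecke $L$-functions\\ on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L_j(s)$ be the Hecke $L$-function of the Maass cusp form with spectral parameter $\kappa_j$. We prove an asymptotic formula for the fourth power moment of $L_j(\frac12+it)$ over $T\le t\le T+H$, averaged over $\kappa_j\sim K$. When $H=T$, it allows $K$ to be as small as $T^{1/2+\eps}$. The mean Lindel\"of bound follows for all $T\le K^2$; it was known for $T\le K^{3/2-\eps}$. Rankin--Selberg $L$-functions are treated as well.
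\end{abstract}

\section{Introduction}

Let $u_j$ run over an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\mathbb Z)$, with Laplace eigenvalues $\frac14+\kappa_j^2$, Hecke eigenvalues $\lambda_j(n)$ and first Fourier coefficients $\rho_j(1)$. Put
$$
L_j(s)=\sum_{n\ge1}\lambda_j(n)n^{-s},\qquad \alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j}.
$$
For a single form, the fourth moment of $L_j(\frac12+it)$ is the analogue of the eighth moment of $\zeta(\frac12+it)$, and its order of magnitude is unknown; see \cite{CFKRS} for the conjectures. One therefore averages over the spectrum, and tries to make this average as short as possible. The Lindel\"of hypothesis predicts that
\begin{equation}\label{lind}
\sum_{\kappa_j\sim K}\int_0^T|L_j(\hf+it)|^4\,dt\ll (K^2T)^{1+\eps}
\end{equation}
for all $K,T\ge1$.

The spectral large sieve of Iwaniec \cite{Iw1} gives \eqref{lind} for $T\ll K$. More is known at the central point. Ivi\'c \cite{Iv} obtained an asymptotic formula for $\sum_{\kappa_j\le K}\alpha_jL_j(\frac12)^4$, and Jutila \cite{J2} showed that
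\begin{equation}
\sum_{K\le\kappa_j\le K+K^{1/3}}\alpha_jL_j(\hf)^4\ll K^{4/3+\eps}.
\end{equation}

For $t$ much larger than $K$, the strongest result known to us is due to Jutila and Motohashi \cite{JM1}. They proved that
\begin{equation}\label{JM}
\sum_{K\le\kappa_j\le K+G}\alpha_j|L_j(\hf+it)|^4\ll GK^{1+\eps},\qquad G=(K+t)^{4/3}K^{-1+\eps},
\end{equation}
for $0\le t\le K^{3/2-\eps}$. Hence \eqref{lind} is true for $T\le K^{3/2-\eps}$. They studied Rankin--Selberg $L$-functions by related methods in \cite{JM2}.

\medskip

\noindent{\bf Notation.} We write $e(x)=e^{2\pi ix}$, and $n\sim N$ for $N<n\le 2N$. As usual $d(n)$ is the divisor function, $S(m,n;c)$ is the Kloosterman sum, $\gamma$ is Euler's constant and $\widetilde w$ is the Mellin transform of $w$. The number $\eps>0$ is small and fixed, and in estimates it may be replaced by a constant multiple of itself. A quantity is \emph{negligible} if it is $O(T^{-A})$, where $A$ can be taken as large as we please. A smooth function supported in a fixed compact set is \emph{flat} if its derivatives of order $k$ are $O_k(T^{(k+1)\eps})$ for all $k\ge0$.

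\section{Main results}

If we keep only one form in \eqref{lind}, we recover the convexity bound $L_j(\frac12+it)\ll t^{1/2+\eps}$ exactly when $T=K^2$. So $T\le K^2$ is the full range that an ideal large sieve inequality would give, and \eqref{JM} leaves the part $K^{3/2}\le T\le K^2$ open. We close this gap. We also obtain an asymptotic formula, which remains valid for shorter intervals of $t$.

Fix real smooth functions $\psi$ and $\omega$, supported in $[\frac12,3]$ and $[-\frac14,2]$ respectively. Let $T$ be large and
\begin{equation}\label{range}
T^{1/2}\le K\le T/10,\qquad T^{3/4}\le H\le T .
\end{equation}
Define
\begin{gather*}
Q=Q(t,\kappa)=\frac{t^2-\kappa^2}{4\pi^2},\qquad
\mathcal E=T^{\eps}\left(HT+\frac{T^3}{K^2}+\frac{K^2T^3}{H^3}\right),\\
\langle F\rangle=\frac2{\pi^2}\iint\omega\Big(\frac{t-T}H\Big)\psi\Big(\frac\kappa K\Big)F(t,\kappa)\,\kappa\,d\kappa\,dt .
\end{gather*}

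\begin{thm}
There is a polynomial $P(u)=\frac1{12}u^4+\frac{4\gamma}3u^3+\cdots$, whose coefficients are absolute constants, such that under \eqref{range}
\begin{equation}\label{main}
\int\omega\Big(\frac{t-T}H\Big)\sum_j\alpha_j\psi\Big(\frac{\kappa_j}K\Big)|L_j(\hf+it)|^4\,dt
=\langle P(\log Q)\rangle+O(\mathcal E).
\end{equation}
\end{thm}

\noindent{\bf Remark 1.} We have $P=P_1+P_2$, with $P_1$ and $P_2$ given by \eqref{P1} and \eqref{P2}. The error term saves a power of $T$ if, for some fixed $\delta>0$,
\begin{equation}\label{range2}
T^{3/4+\delta}\le H\le T,\qquad HK^4\ge T^{3+\delta},\qquad K\le T/10 .
\end{equation}

\noindent{\bf Remark 2.} Under \eqref{range2} the size $HK^2$ of the family can be as small as $T^{15/8+\delta}$, which is below the convexity threshold $T^2$. On the other hand, we prove nothing for $K<T^{1/2}$.

\begin{cor}
The estimate \eqref{lind} holds for $1\le T\le K^2$. Under \eqref{range2} we have
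\begin{equation}\label{cor1}
\sum_{\kappa_j\sim K}\alpha_j\int_T^{T+H}|L_j(\hf+it)|^4\,dt=\Big(\frac4{\pi^2}+o(1)\Big)HK^2\log^4T .
\end{equation}
\end{cor}

Next let $g$ be a fixed holomorphic Hecke cusp form of weight $k_0$ for $SL_2(\mathbb Z)$, with Hecke eigenvalues $|\lambda_g(n)|\le d(n)$. Write $L_g^*(s)$ for its symmetric square $L$-function, and put
$$
L(s,g\times u_j)=\zeta(2s)\sum_{n\ge1}\lambda_g(n)\lambda_j(n)n^{-s}.
$$

\begin{thm}
Under \eqref{range} we have
\begin{align}
&\int\omega\Big(\frac{t-T}H\Big)\sum_j\alpha_j\psi\Big(\frac{\kappa_j}K\Big)|L(\hf+it,g\times u_j)|^2\,dt\\
&\qquad=2\big\langle L_g^*(1)(\log Q+\gamma)+(L_g^*)'(1)\big\rangle+O_g(\mathcal E).\nonumber
\end{align}
\end{thm}

\begin{cor}
Under \eqref{range2} we have
\begin{equation}
\sum_{\kappa_j\sim K}\alpha_j\int_T^{T+H}|L(\hf+it,g\times u_j)|^2\,dt
=\Big(\frac{12}{\pi^2}L_g^*(1)+o(1)\Big)HK^2\log T .
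\end{equation}
\end{cor}

The proofs combine Kuznetsov's formula with Voronoi summation, as do those in \cite{J2, JM1}. The integration over $t$ lets us replace the oscillation $e(2\sqrt{mn}/c)$ of the Bessel kernel by an additive character. The Kloosterman sum twisted by this character is then rewritten by an extension of an identity of Luo \cite{Lu}; Young \cite{Y} combined Luo's identity with Voronoi summation in a related problem. We keep the factor $\zeta(2s)$ of $L_j(s)^2$ throughout, because it removes every coprimality condition from the identity. The resulting transformation is akin to the spectral reciprocity formulas of Kuznetsov and Motohashi \cite{Mo2} and of Blomer, Li and Miller \cite{BLM}, but our dual sum is estimated without spectral theory.

\section{Auxiliary lemmas}

From now on we assume \eqref{range}.

\begin{lem}\label{known}
Let $U\ge2$ and $\frac12\le\sigma\le1$. Then
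\begin{align}
\sum_{\kappa_j\le U}\alpha_j|L_j(\sigma+it)|^4&\ll U^{2+\eps}&&(|t|\le U),\label{ls}\\
\int_U^{U+U_1}|\zeta(\sigma+it)|^4dt&\ll U_1U^{\eps}&&(U^{2/3}\le U_1\ll U).\label{z4}
\end{align}
\end{lem}

\begin{proof}
The first bound is the standard consequence of the spectral large sieve, applied to Dirichlet polynomials of length $U^{2+\eps}$; see \cite[Chapter 3]{Mo1}. The second is due to Iwaniec \cite{Iw1} for $\sigma=\frac12$, and extends to larger $\sigma$ by convexity.
\end{proof}

\begin{lem}\label{mv}
For $U>0$, an integer $l\ge1$ and complex numbers $a_n$ we have
$$
\sum_{b\bmod l}\int_{-U}^U\Big|\sum_{\substack{n\le M\\ n\equiv b\ (l)}}a_nn^{it}\Big|^2dt\ll\Big(U+\frac Ml\Big)\sum_{n\le M}|a_n|^2 .
$$
\end{lem}

\begin{proof}
In each residue class the numbers $\log n$ are at least $l/M$ apart. Apply the mean value theorem of Montgomery and Vaughan \cite{MV}.
\end{proof}

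The Hecke relations give $L_j(s)^2=\zeta(2s)\sum d(n)\lambda_j(n)n^{-s}$. Accordingly, for positive integers $m,n,k_1,k_2$ we always write
\begin{equation}\label{coord}
\mu=mk_1^2,\qquad \nu=nk_2^2,\qquad y=\sqrt{\mu\nu},\qquad \xi=\log(\nu/\mu).
\end{equation}
Let
$$
V(z)=\frac1{2\pi i}\int_{(1)}z^{-w}e^{w^2}\frac{dw}w ,
$$
so that $z^kV^{(k)}(z)\ll_{k,A}(1+z)^{-A}$.

\begin{lem}\label{afe}
Let $\frac34T\le t\le3T$ and $\kappa_j\le3K$, and put $Z(w)=L_j(\frac12+w+it)^2L_j(\frac12+w-it)^2$. Apart from a negligible error,
\begin{align*}
|L_j(\hf+it)|^4={}&2\sum_{m,n,k_1,k_2}\frac{d(m)d(n)\lambda_j(m)\lambda_j(n)}{y}\,e^{it\xi}\,V\Big(\frac{y^2}{Q(t,\kappa_j)^2}\Big)\\
&+O\Big(T^{-1+\eps}\int_{|v|\le\log T}|Z(\eps+iv)|\,dv\Big).
\end{align*}
\end{lem}

\begin{proof}
By the residue theorem,
$$
Z(0)=\frac1{2\pi i}\int_{(\eps)}\big(Z(w)Q^{2w}+Z(-w)Q^{-2w}\big)e^{w^2}\frac{dw}w .
$$
The part $|\Im w|>\log T$ is negligible. Write the functional equation as $L_j(s)=X_j(s)L_j(1-s)$. Then $X_j(\frac12+it)X_j(\frac12-it)=1$. Stirling's formula gives $X_j'/X_j=-\log Q+O(T^{-1+\eps})$ within distance $2\log T$ of $\frac12\pm it$. Hence $Z(-w)=Z(w)Q^{4w}(1+O(T^{-1+\eps}))$ on the rest of the line. In the main term we move to $\Re w=1$ and expand $Z(w)$.
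\end{proof}

Fix a smooth function $\chi$ which is $0$ on $(0,1]$ and $1$ on $[2,\infty)$. Put $X_1=K^2T^{-\eps}$ and $\tau_\kappa(n)=\sum_{ab=n}(a/b)^{i\kappa}$.

\begin{lem}\label{kuz}
Let $f$ be real, smooth and supported in $[\frac12,3]$, with $f^{(k)}\ll_k1$. Let $mn\le T^5$ and write $x=4\pi\sqrt{mn}/c$. Apart from a negligible error,
\begin{align*}
&\sum_j\alpha_jf\Big(\frac{\kappa_j}K\Big)\lambda_j(m)\lambda_j(n)
+\frac2\pi\int_0^\infty f\Big(\frac\kappa K\Big)\frac{\tau_\kappa(m)\tau_\kappa(n)}{|\zeta(1+2i\kappa)|^2}d\kappa\\
&\quad=\frac{2\delta_{m,n}}{\pi^2}\int_0^\infty\kappa f\Big(\frac\kappa K\Big)d\kappa
+K^2\sum_{c\ge1}\frac{S(m,n;c)}c\,\chi\Big(\frac x{X_1}\Big)\frac{\Re\big(e^{ix}W(x)\big)}{\sqrt x},
\end{align*}
where
\begin{equation}\label{W}
W(x)=\frac{4\sqrt{2\pi}}{\pi^2}e^{\pi i/4}\int_0^\infty\big(\rho f(\rho)+K^{-2}f_1(\rho)\big)e^{-2i\rho^2K^2/x}d\rho .
\end{equation}
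Here $f_1$ depends linearly on $f$, and $f_1(\rho)\ll_A(1+\rho)^{-A}$. In particular $x^kW^{(k)}(x)\ll_kT^{k\eps}$ for $x\ge X_1$.
\end{lem}

\begin{proof}
Let $h$ be the convolution of $f(|\kappa|/K)$ with a fixed even function whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Then $h$ is even and entire, and decays rapidly in horizontal strips. Every Schwartz seminorm of $h(\kappa)-f(|\kappa|/K)$ is negligible. So Kuznetsov's formula \cite[Theorem 2.2]{Mo1}, applied to $h$, gives the left side and the diagonal term of the lemma, together with $\sum_cc^{-1}S(m,n;c)h^+(x)$, where
\begin{align*}
h^+(x)&=\frac{2i}\pi\int_{\mathbb R}\frac{\kappa h(\kappa)}{\cosh\pi\kappa}J_{2i\kappa}(x)\,d\kappa\\
&=\frac2{\pi^2}\int_{\mathbb R}\cos(x\cosh u)\int_{\mathbb R}\kappa\tanh(\pi\kappa)h(\kappa)\cos(2\kappa u)\,d\kappa\,du .
\end{align*}
The second form comes from the Mehler--Sonine integral. Thus, with a negligible error which is uniform in $x$,
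\begin{equation}\label{hplus}
h^+(x)=\frac{4K^2}{\pi^2}\int_{\mathbb R}\cos(x\cosh u)\phi(Ku)\,du,\qquad
\phi(v)=\int_0^\infty\rho f(\rho)\cos(2\rho v)\,d\rho .
\end{equation}

Let $x\le2X_1$. Then $\cos(x\cosh u)$ is bounded in the complex disc $|u|\le T^{\eps/2}/K$, while $\phi(Ku)$ is negligible for real $u$ with $|u|\ge T^{\eps/4}/K$. Hence the cosine in \eqref{hplus} may be replaced by a Taylor polynomial. All moments of $\phi$ vanish, so $h^+(x)$ is negligible. Moving the first integral for $h^+$ to $\Im\kappa=-\frac38$ also gives $h^+(x)\ll K^2x^{3/4}$ for $x\le1$. Therefore $h^+(x)\ll T^{-A}x^{2/3}$ for $x\le 2X_1$, and by Weil's bound we may insert $\chi(x/X_1)$.

Finally we cut off \eqref{hplus} smoothly and evenly at $|u|\le1$, and put $v=2K\sinh(u/2)$. Then $\cosh u=1+v^2/2K^2$, and $\phi(Ku)\,du$ becomes $K^{-1}(\phi(v)+K^{-2}\phi_1(v))\,dv$, where $\phi_1$ is even and has bounded Schwartz seminorms. Write $\phi_1(v)=\int_0^\infty f_1(\rho)\cos(2\rho v)\,d\rho$. Now \eqref{W} follows from the Fresnel integral
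\begin{equation}\label{fresnel}
\int_{\mathbb R}e^{\pm iav^2+2ibv}dv=\sqrt{\pi/a}\;e^{\pm\pi i/4}e^{\mp ib^2/a}\qquad(a>0).
\end{equation}
\end{proof}

Let $D(s,\theta)=\sum d(n)e(n\theta)n^{-s}$. For $r\ge1$ and any residue $\alpha\bmod r$ put
$$
k=(\alpha,r),\qquad \theta(\alpha,r)=\frac{\overline{\alpha/k}}{r/k},\qquad G(s;\alpha,r)=k^{1-2s}D(s,\theta(\alpha,r)),
$$
where the bar is the inverse modulo $r/k$.

\begin{lem}\label{est}
The function $G(s;\alpha,r)$ is meromorphic and of polynomial growth in vertical strips. Its only pole is $s=1$, with principal part
$$
\frac1r\Big(\frac1{(s-1)^2}+\frac{2\gamma-2\log r}{s-1}\Big).
$$
With $Y(s)=-2(2\pi)^{2s-2}\Gamma(1-s)^2\cos\pi s$ we have
$$
G(s;\alpha,r)=Y(s)r^{1-2s}\Big\{D\Big(1-s,-\frac\alpha r\Big)-\frac1{\cos\pi s}D\Big(1-s,\frac\alpha r\Big)\Big\}.
$$
\end{lem}

\begin{proof}
For $k=1$ this is Estermann's theorem; see \cite[Chapter 1]{J1}. In general we apply it to $\alpha/k$ and $r/k$, and multiply by $k^{1-2s}$.
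\end{proof}

\begin{lem}\label{vor}
Let $w$ be flat with support in $(0,\infty)$, and let $|t|\asymp T$ and $1\le r,N\le T^3$. Apart from a negligible error,
\begin{align*}
&k\sum_m\frac{d(m)e(m\theta(\alpha,r))}{(mk^2)^{1/2+it}}\,w\Big(\frac{mk^2}N\Big)\\
&\qquad=Y(\hf+it)r^{-2it}\sum_m\frac{d(m)e(-m\alpha/r)}{m^{1/2-it}}\sum_{0\le a\le A'}\frac1{t^a}\,w_a\Big(\frac{r^2t^2}{4\pi^2mN}\Big).
\end{align*}
Here $A'$ is a large constant and $w_a(z)=p_a(-z\,d/dz)w(z)$, where the $p_a$ are polynomials of degree at most $2a$ which depend at most on the sign of $t$.
\end{lem}

\begin{proof}
The left side equals $\frac1{2\pi i}\int_{(1)}\widetilde w(s)N^sG(\frac12+it+s;\alpha,r)\,ds$. Move the line to $\Re s=-1$. The residue and the part $|\Im s|>T^\eps$ are negligible. On the rest of the line apply Lemma \ref{est}, in which the second term is exponentially small. Stirling's formula gives
$$
Y(\hf+it+s)=Y(\hf+it)\Big(\frac{|t|}{2\pi}\Big)^{-2s}\Big(\sum_{a\le A'}p_a(s)t^{-a}+O(T^{-A'/2})\Big).
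$$
It remains to expand $D$, restore the whole line and invert the Mellin transform.
\end{proof}

\section{Bounds for two special sums}

The first bound will be used for small moduli, and the second for large moduli.

\begin{lem}\label{msq}
For $r\ge1$ and $U\ge2$ we have
$$
\sum_{\alpha\bmod r}\int_{-U}^U|G(\hf+it;\alpha,r)|^2dt\ll(rU)^{1+\eps}.
$$
\end{lem}

\begin{proof}
On the critical line $|G|=|D|$. Grouping $\alpha$ by the value of $(\alpha,r)$, we see that it is enough to bound the mean square of $D(s,a/r)$ over $(a,r)=1$. Let $B=rU$ and $s=\frac12+it$. Then
$$
D\Big(s,\frac ar\Big)=\frac1{2\pi i}\Big(\int_{(1)}-\int_{(-1)}\Big)D\Big(s+w,\frac ar\Big)B^we^{w^2}\frac{dw}w+O\big(r^{-1}B^{1/2+\eps}e^{-t^2/2}\big),
$$
where the error comes from the pole $w=1-s$. We expand both integrands in Dirichlet series, using Lemma \ref{est} for the second. On $\Re w=-\sigma<0$ the factors in the functional equation are $\ll(B(1+|w|))^{2\sigma}$. So the terms with $n>B^{1+\eps}$ can be discarded by moving the lines outwards. For the other terms we move the lines to $\Re w=\pm\eps$.

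This leaves Dirichlet polynomials of length $B^{1+\eps}$ with coefficients $O(B^\eps n^{-1/2})$, twisted by $e(an/r)$ or $e(\pm\bar an/r)$. By orthogonality and Lemma \ref{mv}, their mean square is $\ll r(U+B/r)B^\eps$.
\end{proof}

\begin{lem}\label{bil}
Let $q\ge1$ and $l$ be integers, and let $1\ll R,M\le T^5$. Suppose that
$$
|l|R\le MT^{-1/2},\qquad \Theta:=qM/R\ge RT^{-\eps}.
$$
Let $a_m,b_n\ll T^\eps$ be supported on $m,n\asymp M$, and let $w$ be flat with support in $(0,\infty)$. Then
$$
\sum_r\sum_nw\Big(\frac rR\Big)a_{n+lr}\,b_n\,e\Big(-\frac{qn}r\Big)\ll T^\eps M\Theta^{1/2}.
$$
\end{lem}

\begin{proof}
If $l=0$, van der Corput's second derivative test bounds the sum over $r$ by $T^\eps(\Theta^{1/2}+R\Theta^{-1/2})\ll T^\eps\Theta^{1/2}$.

Let $l\ne0$, and put $m=n+lr$ and $\eta=lR/M$. Then
$$
z:=\frac{Mr}{Rn}=\frac1\eta\Big(\frac mn-1\Big)\asymp1,\qquad \frac{qn}r=\frac\Theta z .
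$$
Since $r/R=zn/M$, Mellin inversion lets us replace $w(r/R)$ by a flat function $w_1(z)$ supported on $z\asymp1$. This costs a factor $T^\eps$ and changes $b_n$ by a factor of modulus $1$. The sum becomes
$$
\sum_{m\equiv n\ (l)}a_mb_n\Psi\Big(\log\frac mn\Big)=\frac1{2\pi}\int_{\mathbb R}\widehat\Psi(\tau)\sum_{m\equiv n\ (l)}a_mb_n\Big(\frac mn\Big)^{i\tau}d\tau,
$$
where $\Psi(\log(1+\eta z))=w_1(z)e(-\Theta/z)$ and
$$
\widehat\Psi(\tau)=|\eta|\int w_1(z)e(-\Theta/z)(1+\eta z)^{-1-i\tau}dz .
$$
Integration by parts shows that the range $|\tau|>U:=T^\eps\Theta/|\eta|$ is negligible. For $|\tau|\le U$ the second derivative of the phase has size $\asymp\Theta$, because $|\eta|\le T^{-1/2}$. Hence $\widehat\Psi(\tau)\ll T^\eps|\eta|\Theta^{-1/2}$. By Cauchy's inequality and Lemma \ref{mv}, the sum is
$$
\ll T^\eps|\eta|\Theta^{-1/2}\Big(U+\frac M{|l|}\Big)M\ll T^\eps M\big(\Theta^{1/2}+R\Theta^{-1/2}\big).\qedhere
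$$
\end{proof}

\section{An identity involving Kloosterman sums}

The terms with $k_1=k_2=1$ in the next lemma form Luo's identity \cite{Lu}. When all $k_1,k_2$ are included, $\alpha$ runs over a complete residue system.

\begin{lem}\label{id}
Let $\ell,m,n$ be positive integers and let $F$ be any function on $\mathbb N^2$. Then
\begin{align*}
&\sum_{ck_1k_2=\ell}F(k_1,k_2)\,S(m,n;c)\,e\Big(\frac{mk_1^2+nk_2^2}\ell\Big)\\
&\qquad=\sum_{qr=\ell}\ \sum_{\alpha\bmod r}F\big((\alpha,r),(q-\alpha,r)\big)\,e\big(m\theta(\alpha,r)+n\theta(q-\alpha,r)\big).
\end{align*}
\end{lem}

\begin{proof}
Write $[\cdot,\cdot]$ for the determinant of two vectors. Consider the $SL_2(\mathbb Z)$-orbits of pairs $v_1,v_2\in\mathbb Z^2$ with $[v_1,v_2]=\ell$. Put $v=v_1+v_2$, and $v_i=k_ie_i$ with $k_i\ge1$ and $e_i$ primitive. Choose $e_i'\in\mathbb Z^2$ with $[e_i,e_i']=1$, and define
$$
\theta_1=\frac{[v,e_1']}{[e_1,v]},\qquad\theta_2=-\frac{[v,e_2']}{[e_2,v]}\pmod1 .
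$$
These do not depend on the choice of $e_i'$. So $k_1,k_2,\theta_1,\theta_2$ are invariants of the orbit. We sum $F(k_1,k_2)e(m\theta_1+n\theta_2)$ over the orbits in two ways.

Each orbit contains a pair $v_1=k_1(1,0)$, $v_2=k_2(a,c)$ with $ck_1k_2=\ell$ and $(a,c)=1$, and $a$ is unique modulo $c$. Taking $e_1'=(0,1)$ and $e_2'=(b,\bar a)$, where $a\bar a-bc=1$, we find
$$
\theta_1=\frac ac+\frac{k_1^2}\ell,\qquad\theta_2=\frac{\bar a}c+\frac{k_2^2}\ell .
$$
This gives the left side.

Each orbit also contains a pair with $v=(q,0)$ and $q\ge1$. Then $v_1=(\alpha,-r)$ and $v_2=(q-\alpha,r)$ with $qr=\ell$, and $\alpha$ is unique modulo $r$. Here $k_1=(\alpha,r)$ and $k_2=(q-\alpha,r)$. If $d_i$ is the second coordinate of $e_i'$, then $\theta_i=d_i/(r/k_i)$. The condition $[e_i,e_i']=1$ shows that $d_1$ inverts $\alpha/k_1$ modulo $r/k_1$, and that $d_2$ inverts $(q-\alpha)/k_2$ modulo $r/k_2$. This gives the right side.
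\end{proof}

\section{Proof of Theorem 1}

We insert Lemma \ref{afe} in the left side of \eqref{main}. By \eqref{ls} its error term contributes $O(HT^{1+\eps})$. The terms with $y>T^{2+\eps}$ are negligible. To the others we apply Lemma \ref{kuz} with
\begin{equation}\label{f}
f(\rho)=\psi(\rho)V\big(y^2/Q(t,K\rho)^2\big),
\end{equation}
and we write $W(x;t,y)$ for the function \eqref{W}. The operators $y\,\partial/\partial y$ and $T\,\partial/\partial t$ preserve the bounds for $f$. By linearity they preserve those for $f_1$ and $W$. Thus the left side of \eqref{main} is
\begin{equation}\label{split}
\mathcal D-\mathcal C+\mathcal N+O(HT^{1+\eps}),
\end{equation}
where $\mathcal D$, $\mathcal C$ and $\mathcal N$ come from the diagonal term, the continuous spectrum and the Kloosterman sums.

\subsection{Evaluation of $\mathcal D$ and estimation of $\mathcal C$}

We have
$$
\mathcal D=2\Big\langle\sum_{n,k_1,k_2}\frac{d(n)^2}{nk_1k_2}\Big(\frac{k_2}{k_1}\Big)^{2it}V\Big(\frac{(nk_1k_2)^2}{Q^2}\Big)\Big\rangle .
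$$
The integral over $t$ is negligible unless $|k_1-k_2|\le k_1T^\eps/H$. So the terms with $k_1\ne k_2$ contribute $O(K^2T^\eps)$. Since $\sum d(n)^2n^{-s}=\zeta(s)^4/\zeta(2s)$, the sum of the terms with $k_1=k_2$ is
$$
\frac1{2\pi i}\int_{(1)}\zeta(1+2w)^4Q^{2w}e^{w^2}\frac{dw}w .
$$
Moving the line to $\Re w=-1$, we obtain
\begin{equation}\label{D}
\mathcal D=\langle P_1(\log Q)\rangle+O(K^2T^\eps),
\end{equation}
where
\begin{equation}\label{P1}
P_1(u)=2\mathop{\rm Res}_{w=0}\frac{\zeta(1+2w)^4e^{2uw+w^2}}w=\frac{u^4}{12}+\frac{4\gamma}3u^3+\cdots .
\end{equation}

In $\mathcal C$ the sum over $m,n,k_1,k_2$ is $\frac1{2\pi i}\int_{(1)}Z(w)Q^{2w}e^{w^2}dw/w$, where $Z$ is now formed with $\zeta(s+i\kappa)\zeta(s-i\kappa)$ in place of $L_j(s)$. We move the line to $\Re w=\eps$. The poles have $|\Im w|\asymp T$, so their residues are negligible. With $\sigma=\frac12+\eps$ it follows that
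$$
\mathcal C\ll1+T^\eps\max_{|v|\le\log T}\iint|\zeta(\sigma+i(t+\kappa+v))\,\zeta(\sigma+i(t-\kappa+v))|^4\,d\kappa\,dt,
$$
the integral being over the support of the weights. Both $t+\kappa$ and $t-\kappa$ are $\asymp T$. When the first is fixed, the second lies in an interval of length $O(H)$. Two applications of \eqref{z4} give
\begin{equation}\label{C}
\mathcal C\ll HT^{1+\eps}.
\end{equation}

\subsection{Transformation of $\mathcal N$}

Put $\ell=ck_1k_2$. In the notation \eqref{coord} we have $x=4\pi y/\ell$ and
$$
e^{ix}=e\Big(\frac{\mu+\nu}\ell\Big)\exp\big(-2ix\sinh^2(\xi/4)\big).
$$
Define
$$
I(\xi;x,y)=\int\omega\Big(\frac{t-T}H\Big)e^{it\xi}\,W(x;t,y)\,dt .
$$
Integration by parts gives
\begin{equation}\label{I}
I(\xi;x,y)\ll H(1+H|\xi|)^{-A}.
\end{equation}
So we may insert a smooth even factor $\chi_0(\xi)$, supported in $[-1,1]$ and equal to $1$ near $0$. Interchanging $(m,k_1)$ and $(n,k_2)$ only changes the sign of $\xi$. Hence the real part in Lemma \ref{kuz} can be taken outside the whole sum. We write $1/c=k_1k_2/\ell$ and apply Lemma \ref{id}. Apart from a negligible error, this gives
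\begin{equation}\label{N}
\mathcal N=2K^2\Re\sum_{q,r}\frac1{qr}\sum_{\alpha\bmod r}k_1k_2\sum_{m,n}d(m)d(n)e(m\theta_1+n\theta_2)\,\Phi_{qr}(mk_1^2,nk_2^2).
\end{equation}
Here $k_1=(\alpha,r)$, $k_2=(q-\alpha,r)$, $\theta_1=\theta(\alpha,r)$, $\theta_2=\theta(q-\alpha,r)$, and
\begin{equation}\label{Phi}
\Phi_\ell(\mu,\nu)=\frac{\chi(x/X_1)\chi_0(\xi)}{y\sqrt x}\exp\big(-2ix\sinh^2(\xi/4)\big)\,I(\xi;x,y).
\end{equation}

Let $X=\max(X_1,H^2T^{-4\eps})$. We write $\mathcal N=\mathcal N_1+\mathcal N_2$, where the factor $\chi(x/X_1)$ is replaced by $\chi(x/X_1)-\chi(x/X)$ in $\mathcal N_1$ and by $\chi(x/X)$ in $\mathcal N_2$.

\subsection{Estimation of $\mathcal N_1$}

We may suppose $X>X_1$, since otherwise $\mathcal N_1=0$. By smooth dyadic partitions we restrict to $y\asymp N$ and $r\asymp R$, and we fix $q$. Call the resulting sum $\mathcal N_1(N,R,q)$. As $x\ge X_1$, we only need to consider
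\begin{equation}\label{sizes}
N\le T^{2+\eps},\qquad qR\ll NT^\eps/K^2 .
\end{equation}

Here $x\ll H^2T^{-4\eps}$, so the exponential in \eqref{Phi} is bounded in the complex disc $|\xi|\le T^{2\eps}/H$. By \eqref{I} it may be replaced by a Taylor polynomial in $\xi$. The coefficient of $\xi^{2a}$ is a polynomial in $x$ of degree at most $a$. Integration by parts in $t$ removes the factor $\xi^{2a}$ and gains $H^{-2a}$. So, with a negligible error, our part of $\Phi_{qr}/qr$ has the form
$$
\frac1{\sqrt{qRN}}\int\frac1{\mu^{1/2+it}\nu^{1/2-it}}\,F\Big(\frac\mu N,\frac\nu N,\frac rR,\frac{t-T}H\Big)dt
$$
with $F$ flat.

We apply Lemma \ref{vor} to the sum over $m$, and then, with $-t$ for $t$, to the sum over $n$. The factors $r^{\mp2it}$ cancel, and $Y(\frac12+it)Y(\frac12-it)=\tanh^2\pi t$ differs negligibly from $1$. The new variables satisfy
$$
m,n\asymp M:=R^2T^2/N .
$$
The numbers $k_1,k_2$ no longer appear, and the sum over $\alpha$ is
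$$
\sum_{\alpha\bmod r}e\Big(-\frac{m\alpha+n(q-\alpha)}r\Big)=
\begin{cases}r\,e(-qn/r)&\text{if } m\equiv n\pmod r,\\ 0&\text{otherwise.}\end{cases}
$$
Writing $m=n+lr$, we find that $\mathcal N_1(N,R,q)$ differs negligibly from the real part of
$$
\frac{K^2}M\Big(\frac R{qN}\Big)^{1/2}\sum_{l,r,n}d(m)d(n)e\Big(-\frac{qn}r\Big)\int\Big(\frac mn\Big)^{it}F_1\Big(\frac mM,\frac nM,\frac rR,\frac{t-T}H\Big)dt
$$
for some flat function $F_1$.

The integral is negligible unless $|l|\le T^\eps M/(HR)$. For each such $l$ and each $t$, we separate the variables in $F_1$ by Fourier inversion and use Lemma \ref{bil}. Its hypotheses hold, since $H\ge T^{3/4}$ and $\Theta=qRT^2/N\ge RT^{-\eps}$. Therefore
\begin{align*}
\mathcal N_1(N,R,q)&\ll T^\eps K^2\Big(\frac R{qN}\Big)^{1/2}H\Big(1+\frac M{HR}\Big)\Big(\frac{qRT^2}N\Big)^{1/2}\\
&=T^{1+\eps}\,\frac{K^2R}N\Big(H+\frac{RT^2}N\Big).
\end{align*}
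By \eqref{sizes} there are $O(NT^\eps/(K^2R))$ values of $q$, and $R/N\ll T^\eps/K^2$. Hence
\begin{equation}\label{N1}
\mathcal N_1\ll T^\eps\big(HT+T^3K^{-2}\big).
\end{equation}

\subsection{Evaluation of $\mathcal N_2$}

Again we restrict smoothly to $y\asymp N\le T^{2+\eps}$. Now $x\ge H^2T^{-4\eps}$, so
$$
\ell=qr\le\ell_0:=T^{5\eps}N/H^2 .
$$
Let $\Phi$ be the corresponding part of $\Phi_\ell$. By Mellin inversion, $k_1k_2$ times the sum over $m,n$ in \eqref{N} equals
\begin{equation}\label{dm}
\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widetilde\Phi(s_1,s_2)\,G(s_1;\alpha,r)\,G(s_2;q-\alpha,r)\,ds_1ds_2,
\end{equation}
where, by \eqref{I},
$$
\widetilde\Phi(s_1,s_2)=\iint\Phi\;y^{s_1+s_2}e^{(s_2-s_1)\xi/2}\,\frac{dy}y\,d\xi\ll\ell^{1/2}N^{\Re(s_1+s_2)-3/2}.
$$
Put $B=T^\eps\ell_0/\ell$. Applying $y\,\partial/\partial y$ to $\Phi$ costs a factor $O(B)$, and applying $\partial/\partial\xi$ costs $O(T+HB)$. So $\widetilde\Phi$ decays rapidly outside the region
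$$
|\Im(s_1+s_2)|\le T^\eps B,\qquad|\Im s_1|,\ |\Im s_2|\le T^\eps(T+HB).
$$

We move both lines in \eqref{dm} to real part $\frac12$. By Cauchy's inequality and Lemma \ref{msq}, the new double integral contributes to $\mathcal N_2$ at most
$$
\frac{T^\eps K^2}{\sqrt N}\sum_{qr\le\ell_0}\frac{rB(T+HB)}{\sqrt{qr}}
\ll\frac{T^\eps K^2}{\sqrt N}\big(T\ell_0^{3/2}+H\ell_0^2\big)\ll\frac{K^2T^{3+\eps}}{H^3}.
$$
In the terms with one residue and one integral, the residue supplies a factor $T^\eps/r$ and the integral has effective length $T^\eps B$. By the same lemma they contribute
$$
\ll T^\eps K^2\sum_{qr\le\ell_0}\frac B{\sqrt{qr}}\ll\frac{K^2T^{2+\eps}}{H^2}.
$$

By Lemma \ref{est} the double residue does not depend on $\alpha$. Put $\Lambda_r(y)=\log(y/r^2)+2\gamma$. Summing over $\alpha$ and $N$, and using $d\mu\,d\nu=y\,dy\,d\xi$, we find that the double residues contribute
$$
\mathcal P=2K^2\Re\sum_{q,r}\frac1{qr^2}\iint\Lambda_r(\mu)\Lambda_r(\nu)\frac{\chi(x/X)\chi_0(\xi)}{\sqrt x}\,e^{-2ix\sinh^2(\xi/4)}I(\xi;x,y)\,d\xi\,dy .
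$$
Only $y\le T^{2+\eps}$, $\ell\le T^{2+\eps}/H^2$ and $|\xi|\le T^\eps/H$ matter here. With absolute values inside the integral, the term $(q,r)$ is $O(K^2T^{1+\eps}\ell^{-1/2})$. We use
$$
\Lambda_r(\mu)\Lambda_r(\nu)=\Lambda_r(y)^2-\xi^2/4,\qquad 2x\sinh^2(\xi/4)=x\xi^2/8+O(x\xi^4),
$$
and we drop the term $K^{-2}f_1$ of \eqref{W}. The three errors are
$$
\ll T^\eps\Big(\frac{K^2T^2}{H^3}+\frac{K^2T^3}{H^4}+\frac{T^2}H\Big)\ll\mathcal E .
$$
After this, $\chi_0$ can be removed by \eqref{I}. Formula \eqref{fresnel} gives
$$
\int_{\mathbb R}e^{it\xi-ix\xi^2/8}d\xi=\sqrt{8\pi/x}\;e^{-\pi i/4}e^{2it^2/x}.
$$
We insert \eqref{W} and \eqref{f}, and put $\kappa=K\rho$ and $z=Q/y$. Since $4\pi/x=qr/y$ and $2(t^2-\kappa^2)/x=2\pi qrz$, we obtain
$$
\mathcal P=4\Big\langle\sum_{q,r}\frac1r\int_0^\infty\Lambda_r\Big(\frac Qz\Big)^2V(z^{-2})\,\chi\Big(\frac{4\pi Q}{qrzX}\Big)\cos(2\pi qrz)\frac{dz}z\Big\rangle+O(\mathcal E).
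$$

Where the factor $\chi$ differs from $1$, we have $qrz\gg T^2/X\ge T^\eps$. Each integration by parts in $z$ gains a factor $(qrz)^{-1}$, and $V(z^{-2})$ decays rapidly as $z\to0$. So replacing $\chi$ by $1$ changes the integral by $O((qrT)^{-A})$. For the same reason the series
\begin{equation}\label{P2}
P_2(u)=4\sum_{q,r\ge1}\frac1r\int_0^\infty\big(u+2\gamma-\log(r^2z)\big)^2V(z^{-2})\cos(2\pi qrz)\frac{dz}z,
\end{equation}
whose terms are improper integrals, converges absolutely. It is a polynomial of degree at most $2$. We have shown that
\begin{equation}\label{N2}
\mathcal N_2=\langle P_2(\log Q)\rangle+O(\mathcal E).
\end{equation}

\subsection{Completion of the proof}

Substituting \eqref{D}, \eqref{C}, \eqref{N1} and \eqref{N2} in \eqref{split} proves Theorem 1.

We turn to Corollary 1. Since $\alpha_j\gg\kappa_j^{-\eps}$ by \cite{Iw2}, we may insert the weights $\alpha_j$ in \eqref{lind}. The part $t\le10K$ is covered by \eqref{ls}. The rest is covered by dyadic intervals $[T_1,2T_1]$ with $10K\le T_1\le T\le K^2$. On each of them we use Theorem 1, with $T$ and $H$ equal to $T_1$ and with non-negative majorants $\omega,\psi$. Both terms on the right of \eqref{main} are then $O(K^2T_1^{1+\eps})$, and \eqref{lind} follows.

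Under \eqref{range2} we have $\mathcal E=o(HK^2)$ and $P(\log Q)=(\frac43+o(1))\log^4T$. Approximating the indicator functions of $[0,1]$ and $[1,2]$ from above and below by $\omega$ and $\psi$ gives \eqref{cor1}.

\section{Proof of Theorem 2}

We repeat the argument with $\lambda_g(n)$ in place of $d(n)$. Lemmas \ref{mv}, \ref{kuz}, \ref{bil} and \ref{id} need no change. The other ingredients are replaced as follows.

\medskip
{\bf Step 1.} The approximate functional equation and the continuous spectrum

The function
$$
(2\pi)^{-2s}\,\Gamma\Big(s+\frac{k_0-1}2+i\kappa_j\Big)\Gamma\Big(s+\frac{k_0-1}2-i\kappa_j\Big)L(s,g\times u_j)
$$
is entire, and is invariant up to sign under $s\mapsto1-s$. So $Z(w)=\prod_\pm L(\frac12+w\pm it,g\times u_j)$ again satisfies $Z(-w)=Z(w)Q^{4w}(1+O(T^{-1+\eps}))$, and Lemma \ref{afe} carries over. The spectral large sieve gives \eqref{ls} with $|L(\sigma+it,g\times u_j)|^2$ for $|L_j(\sigma+it)|^4$.

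In the continuous spectrum we have
$$
\zeta(2s)\sum_n\lambda_g(n)\tau_\kappa(n)n^{-s}=L(s+i\kappa,g)L(s-i\kappa,g).
$$
Good's mean square theorem \cite{Go} gives \eqref{z4} with $|L(\sigma+it,g)|^2$ for $|\zeta(\sigma+it)|^4$. Hence \eqref{split} and \eqref{C} remain true.

\medskip
{\bf Step 2.} The Kloosterman sums

The function $G(s;\alpha,r)$ is now entire, and by \cite[Chapter 1]{J1}
$$
G(s;\alpha,r)=Y(s)r^{1-2s}D\Big(1-s,-\frac\alpha r\Big),\qquad
Y(s)=i^{k_0}(2\pi)^{2s-1}\frac{\Gamma(\frac{k_0+1}2-s)}{\Gamma(\frac{k_0-1}2+s)} .
$$
This $Y$ has a Stirling expansion of the shape used in Lemma \ref{vor}, and $Y(\frac12+it)Y(\frac12-it)=1$. Thus Lemmas \ref{vor} and \ref{msq} hold, and \eqref{N1} follows as before. No pole is crossed in \eqref{dm}, so $\mathcal N_2\ll\mathcal E$.

\medskip
{\bf Step 3.} The main term

Since $\zeta(2s)\sum\lambda_g(n)^2n^{-s}=\zeta(s)L_g^*(s)$, formula \eqref{D} holds with $P_1(u)$ replaced by
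$$
2\mathop{\rm Res}_{w=0}\frac{\zeta(1+2w)L_g^*(1+2w)e^{2uw+w^2}}w=2L_g^*(1)(u+\gamma)+2(L_g^*)'(1).
$$
This proves Theorem 2. Corollary 2 is deduced in the same way as \eqref{cor1}.

\end{document}
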